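\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\PBord}{\mathrm{PBord}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Cob}{\mathrm{Cob}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eD}[1]{|\Delta^{#1}|_e}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{A short proof that bordisms form an $n$-fold Segal space}
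\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calaque and Scheimbauer that embedded bordisms, with or without tangential structure, form an $n$-fold Segal space. An explicit reparametrization of the time coordinates makes all bordisms cylindrical along a fixed grid, and for such bordisms strict gluing already computes the homotopy pullback. The same reparametrization yields the symmetric monoidal structure and identifies the homotopy category with the classical bordism category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A fully extended topological field theory assigns data to manifolds of all dimensions up to $n$, compatibly with cutting in $n$ directions. Making this precise requires a symmetric monoidal $(\infty,n)$-category of bordisms. Lurie \cite{Lurie} proposed to build it from submanifolds of $V\times\R^n$, together with a grid in $\R^n$ along which they may be cut. Calaque and Scheimbauer \cite{CS} corrected the transversality condition in this proposal and carried out the construction. Their main result is the following theorem, in which $n$ is the dimension of the bordisms and $d$ is the number of time directions. The fully extended case is $d=n$.

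\begin{thm*}
Let $n\geq0$ and $d\geq1$.
\begin{enumerate}
\item For $V=\R^r$ or $\R^\infty$, the $d$-uple simplicial space $\PBord^V_{n,d}$ of bordisms embedded in $V\times\R^d$, with or without a tangential structure, is a $d$-fold Segal space.
\item For $V=\R^\infty$, disjoint union makes its completion $\Bord_n^{(\infty,d)}$ a symmetric monoidal $(\infty,d)$-category.
\item For $n\geq1$ and no tangential structure, there is a symmetric monoidal equivalence $h_1(\Bord_n^{(\infty,1)})\simeq n\Cob$.
\end{enumerate}
\end{thm*}

See \cite[Propositions 5.19, 6.2, 7.2, 8.20 and Section 9.2]{CS}. The heart of the matter is the Segal condition. It is easy to glue two bordisms whose collars are equal. However, the Segal condition asks us to glue bordisms whose collars are only connected by a path. Along this path the intervals of the grid move, and they may merge or separate. As observed in \cite[Remarks 5.20 and 5.21]{CS}, the face maps are not fibrations, so that the easy gluing does not suffice. The proof given there factors the Segal map into three maps and deforms each of them separately. Two of the deformations rescale by families of diffeomorphisms, for which \cite{CS} appeals to the flows in a time-dependent Morse lemma. That lemma is proved by distinguishing the ways in which intervals can overlap.

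The goal of this note is to show that the easy gluing does suffice, once we allow reparametrizations of time which are \emph{not invertible}. We pull a bordism back along a monotone map which collapses the $j$th interval of a fixed grid to the midpoint of the $j$th given interval. This map is given by one formula, however the given intervals overlap, and it is compatible with restricting to consecutive pieces of the bordism. So we may assume that the grid is fixed and that all collars are cylinders. A path of collars is then itself a bordism, and attaching it shows that the fibers of the source and target maps are their homotopy fibers.

The resulting proof of (1) and (2) uses no flows, no Morse theory, no topology on the set of submanifolds, and no distinction between overlapping and disjoint intervals. It treats all $n$, $d$, $V$ and tangential structures at once. For (3) we add the classical theorems of Whitney and Ehresmann and the uniqueness of collars. No result of \cite{CS} is used. We do not revisit their second description of the monoidal structure by towers, or their description of the levels as classifying spaces.

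Several ingredients are borrowed. Cylindrical collars, and the stretching of a regular level set into a cylinder, are standard in the study of cobordism categories \cite{GMTW,GRW}. Turning a path into a bordism is the idea behind the smoothed diagonal in \cite{CS}. The argument for essential constancy and the definition of the $\Gamma$-object are also theirs. Proposition \ref{prop transport} is a smooth version of an argument of Dold \cite{Dold} on the weak covering homotopy property.

Let us also mention more recent work. Freire de Andrade \cite{FdA} points out that the levels in \cite{CS} are not Kan complexes, although this is used in the original proof, and constructs an $(\infty,1)$-category of bordisms in a different model by means of smooth $\infty$-sheaves. Ye \cite[Proposition 4.17]{Ye} treats the Segal condition for one time direction, for both extended simplices and Kihara's simplices. Other models of the extended bordism category appear in \cite{SP,GP}. We keep the simplicial sets of \cite{CS}, and our argument needs no fibrancy.

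\step{Organization of the paper.}
Part 1 contains the homotopy theory. Section \ref{sec Segal} recalls the definitions, and Section \ref{sec transport} gives a criterion for a pullback to be a homotopy pullback. Part 2 is about bordisms. We define them in Section \ref{sec PBord} and make them cylindrical in Section \ref{sec cyl}. The three parts of the Theorem are proved in Sections \ref{sec main}, \ref{sec monoidal} and \ref{sec hocat}.

\step{Conventions.}
\begin{enumerate}
\item A \emph{space} is a simplicial set, not necessarily fibrant. Homotopy pullbacks refer to the usual model structure. To obtain Kan complexes, apply $\mathrm{Ex}^\infty$ levelwise; this affects none of our statements.
\item We write $\eD{l}=\{u\in\R^{l+1}:\sum u_i=1\}$ for the extended simplex.
\item We fix a smooth function $\sigma:\R\to[0,1]$ with $\sigma=0$ on $(-\infty,\frac13]$, $\sigma=1$ on $[\frac23,\infty)$, and $\sigma'>0$ on $(\frac13,\frac23)$.
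\end{enumerate}

\part{Segal spaces and smooth families}

\section{Symmetric monoidal \texorpdfstring{$d$}{d}-fold Segal spaces}\label{sec Segal}

When we work in one direction of a multisimplicial object, we fix all other indices and omit them from the notation.

\begin{defn}
A functor $Z$ from $(\Delta^{op})^d$ to spaces is a \emph{$d$-fold Segal space} if it satisfies the following two conditions.
\begin{enumerate}
\item \emph{Segal condition.} In each direction and for each $k\geq2$, the square
\begin{equation}\label{eq Segal}
\begin{tikzcd}
Z_k\arrow{r}\arrow{d}&Z_1\arrow{d}{\src}\\
Z_{k-1}\arrow{r}&Z_0
\end{tikzcd}
\end{equation}
given by the subsets $\{0,\dots,k-1\}$ and $\{k-1,k\}$ of $[k]$ is a homotopy pullback.
\item \emph{Essential constancy.} If $\vec k=(k_1,\dots,k_d)$ has $k_i=0$, then the degeneracy map $Z_{k_1,\dots,k_{i-1},0,\dots,0}\to Z_{\vec k}$ is a weak equivalence.
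\end{enumerate}
\end{defn}

The square \eqref{eq Segal} only involves \emph{inert} maps, i.e.~those induced by maps $[m]\to[k]$ of the form $j\mapsto j+q$.

For $d=1$, the \emph{homotopy category} $h_1(Z)$ has the vertices of $Z_0$ as objects. The set of morphisms from $x$ to $y$ is $\pi_0$ of the homotopy fiber of $(\src,\tgt):Z_1\to Z_0^2$ over $(x,y)$. By the Segal condition, a component of the homotopy fiber of $Z_2\to Z_0^3$ is a composable pair of morphisms, and the face map $d_1$ gives its composite.

\begin{defn}
Let $\Gamma$ be the category of pointed sets $\lab m=\{0,\dots,m\}$. Following \cite{Segal}, a \emph{symmetric monoidal $d$-fold Segal space} is a functor $\lab m\mapsto Z\lab m$ from $\Gamma$ to $d$-fold Segal spaces such that the canonical maps $Z\lab m\to Z\lab1^m$ are levelwise weak equivalences for all $m\geq0$.
\end{defn}

An $(\infty,d)$-category is a complete $d$-fold Segal space. We need two general facts about the completion functor $Z\mapsto\widehat Z$. It preserves finite products up to equivalence \cite[Section 7]{Haugseng}, and therefore preserves symmetric monoidal objects. For $d=1$, the map $Z\to\widehat Z$ induces an equivalence of homotopy categories \cite[Section 14]{Rezk}.

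\section{Transport along paths}\label{sec transport}

\subsection{Smooth sets}
A \emph{smooth set} $\F$ is a presheaf of sets on the category of finite-dimensional real affine spaces and smooth maps. We call elements of $\F(S)$ \emph{$S$-families}, and elements $\gamma\in\F(S\times\R)$ \emph{paths} from $\gamma_0$ to $\gamma_1$. We identify $S$ with the smooth set it represents. The space associated with $\F$ is
$$\Sing\F:[l]\longmapsto\F(\eD l).$$
A \emph{homotopy} is a map $\F\times\R\to\G$. A formula depending smoothly on $\tau\in[0,1]$ defines one by the substitution $\tau=\sigma(u)$. The functor $\Sing$ preserves limits. Hence, using the identity simplex $\Delta^1\to\Sing\R$, it takes homotopies to simplicial homotopies, and homotopies over a base to homotopies over a base.

\subsection{Sharp maps}
A map of spaces $p:K\to K'$ is \emph{sharp} if every pullback square along $p$ is a homotopy pullback. In particular its fibers are its homotopy fibers. Sharp maps are closed under composition and include product projections. We use the simplicial form of Quillen's Theorem B: \emph{the map $p$ is sharp if, for all maps $\Delta^m\to\Delta^l\to K'$, the induced map
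$$\Delta^m\times_{K'}K\longrightarrow\Delta^l\times_{K'}K$$
is a weak equivalence.} See \cite[Proposition 2.7 and Theorem 4.1]{RezkSharp}, or \cite[Lemma 1.4.B]{Waldhausen}.

\begin{defn}
A \emph{transport} for a map of smooth sets $p:\F\to\G$ assigns to $e\in\F(S)$ and a path $\gamma$ with $\gamma_0=p(e)$ a family $e*\gamma\in\F(S)$ with $p(e*\gamma)=\gamma_1$, naturally in $S$. We require that the map $\upsilon:\F\to\F$ given by transport along constant paths be homotopic over $\G$ to the identity.
\end{defn}

\begin{prop}\label{prop transport}
If $p$ has a transport, then $\Sing p$ is sharp.
\end{prop}

\begin{proof}
An $l$-simplex of $\Sing\G$ is a map $b:A=\eD l\to\G$. Choose $o\in A$ and let $\F_o$ be the fiber of $p$ over $b(o)$. For $y,z:S\to A$, let $[y,z]$ be the path $u\mapsto b((1-u)y+uz)$. Define maps over $A$ by
\begin{align*}
\alpha:A\times_\G\F&\longrightarrow A\times\F_o,&(y,e)&\longmapsto(y,e*[y,o]),\\
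\beta:A\times\F_o&\longrightarrow A\times_\G\F,&(y,e)&\longmapsto(y,e*[o,y]).
\end{align*}
As $z$ moves along the segment from $o$ to $y$, the formulas
$$\big(y,(e*[y,z])*[z,y]\big)\qquad\text{and}\qquad\big(y,(e*[o,z])*[z,o]\big)$$
connect $\beta\alpha$ and $\alpha\beta$, respectively, with $(y,e)\mapsto(y,\upsilon^2e)$. So $\alpha$ is a homotopy equivalence over $A$.

Apply $\Sing$ and pull back along $\Delta^m\to\Delta^l\to\Sing A$. This identifies the map in the criterion above, up to homotopy equivalence, with $\Delta^m\times\Sing\F_o\to\Delta^l\times\Sing\F_o$, which is a weak equivalence.
\end{proof}

\part{The \texorpdfstring{$(\infty,n)$}{(infty,n)}-category of bordisms}

\section{The spaces of bordisms}\label{sec PBord}

We recall the definition from \cite[Definitions 5.6, 6.1 and 9.10]{CS}. One should picture a manifold lying over a box in $\R^d$, which may be cut in the $i$th direction at any time in one of $k_i+1$ given intervals.

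A \emph{tuple of intervals} $I=(I_0\leq\dots\leq I_k)$ over $S$ consists of intervals $I_j=[a_j,b_j]$ whose endpoints are smooth functions on $S$, with $a_j<b_j$, $a_j\leq a_{j+1}$ and $b_j\leq b_{j+1}$. The intervals may overlap or coincide. For each $s\in S$, which we usually suppress, put
$$B(I)=(a_0,b_k),\qquad U(I)=B(I)\cap(I_0\cup\dots\cup I_k).$$
For $\vec I=(I^1,\dots,I^d)$ let $B(\vec I)\subset\R^d\times S$ be the open set of all $(x,s)$ with $x_i\in B(I^i(s))$ for every $i$.

Let $V$ be $\R^r$ or $\R^\infty$ with its standard inner product. In the second case every family is required to lie in a finite-dimensional subspace, and all calculus takes place in such a subspace.

\begin{defn}\label{def P}
An $S$-family in the smooth set $P_{\vec k}$ consists of tuples $\vec I$ over $S$, where $I^i$ has $k_i+1$ members, and a submanifold $M\subset V\times B(\vec I)$ of dimension $n+\dim S$, subject to the following conditions.
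\begin{enumerate}
\item $M$ is closed as a subset and bounded in the $V$-direction, and $M\to S$ is a submersion. For $y=(v,x,s)\in M$ we write $T_y\subset V\oplus\R^d$ for the tangent space to the fiber of $M\to S$.
\item If $x_i\in U(I^i)$, then the projection $T_y\to\R^{\{i,\dots,d\}}$ is surjective.
\end{enumerate}
Given a vector bundle $E\to X$ of rank $n$, an \emph{$(X,E)$-structure} on the family is a continuous map from the bundle $(T_y)_{y\in M}$ to $E$ which is a linear isomorphism on each fiber. In the structured version of $P_{\vec k}$ it is part of the data.

A map $g:[m]\to[k_i]$ acts by replacing $I^i$ with $(I^i_{g(0)}\leq\dots\leq I^i_{g(m)})$ and restricting $M$ to the new box. We set
$$(\PBord^V_{n,d})_{\vec k}=\Sing P_{\vec k}.$$
\end{defn}

In the notation of \cite{CS} this is $\PBord_n^{d-n,V}$. For $V=\R^\infty$ it is the filtered colimit, and hence the homotopy colimit, of the finite-dimensional cases. We carry a structure along until the end of Section \ref{sec monoidal}; for the unstructured version, ignore it. The next two remarks compare conventions and are not used later.

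\begin{rem}
In \cite[Definition 5.6]{CS} it is also required that $M\to B(\vec I)$ be proper and that $M\to\eD l$ be trivial outside the standard simplex. Properness follows from (1), and $M\to S$ is always a trivial fiber bundle. Indeed, rescale the box to $(0,1)^d$. By (2) and a partition of unity, every vector field on $S$ has a lift to $M$ on which $dx_i$ vanishes wherever $x_i\in I^i_0\cup I^i_{k_i}$. Its integral curves do not approach the boundary of the box, so Ehresmann's argument applies.
\end{rem}

\begin{rem}
The levels are not Kan complexes in general, cf.~\cite[Example 4.46]{CW} and \cite{FdA}, so the Theorem has to be read with our first convention. The function $q=\sum u_i^2-2\sum_{i<j}u_iu_j$ on $\R^3$ is nonnegative on the three coordinate planes. Thus $M=\emptyset$ and $[0,1]\leq[q,q+1]$ define a horn. In a filler, $a_1-a_0$ would be a nonnegative function with the same $2$-jet at $0$ as $q$. But $q(u,u,u)=-3u^2$.
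\end{rem}

\section{Cylindrical bordisms}\label{sec cyl}

\subsection{Reparametrizing time}
We may stop the clock at any time at which the bordism may be cut. The following lemma makes this precise.

\begin{defn}
Let $I'$ and $I$ be tuples of intervals over $S$, possibly of different lengths. A smooth $S$-family of nondecreasing maps $f:B(I')\to B(I)$ is \emph{admissible} if it sends $U(I')$, and also every point where $\partial f/\partial x=0$, into $U(I)$.
\end{defn}

\begin{lemma}\label{lem pullback}
Let $(M,\vec I)$ be a family of bordisms and let $f=(f_1,\dots,f_d)$ consist of admissible maps $B(I'^i)\to B(I^i)$. Then
$$f^*M=\{(v,x,s):(v,f(x,s),s)\in M\}$$
together with $\vec I'$ is a family of bordisms. If $y'\in f^*M$ maps to $y\in M$, then the orthogonal projection $T_{y'}\to T_y$ is an isomorphism.
\end{lemma}

\begin{proof}
Clearly $f^*M$ is closed and bounded. Let $y'=(v,x,s)$, and let $L=\id_V\oplus\mathrm{diag}(\partial f_j/\partial x_j)$ be the derivative at $y'$ in the directions of $V\oplus\R^d$. Let $i$ be the least index with $f_i(x_i)\in U(I^i)$, or $i=d+1$ if there is none, and put $K=V\oplus\R^{\{1,\dots,i-1\}}$. Admissibility gives $\partial f_j/\partial x_j>0$ for $j<i$, and condition (2) holds for $M$ in direction $i$. Thus
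$$L(K)=K,\qquad K+T_y=V\oplus\R^d.$$
In particular $L$ is transverse to $T_y$. So $f^*M$ is a submanifold, submersive over $S$, and $T_{y'}=L^{-1}(T_y)$. The two equations also give $K+T_{y'}=V\oplus\R^d$. This means that $T_{y'}$ surjects onto $\R^{\{j,\dots,d\}}$ for all $j\geq i$. Since $x_j\in U(I'^j)$ implies $j\geq i$, condition (2) holds for $f^*M$.

Finally, let $w\in T_{y'}$ be orthogonal to $T_y$. Then $\langle Lw,w\rangle=0$. As $L$ is diagonal with nonnegative entries, $w$ is orthogonal to the image of $L$. This image and $T_y$ span $V\oplus\R^d$, so $w=0$. Both tangent spaces have dimension $n$.
\end{proof}

We give $f^*M$ the structure $T_{y'}\to T_y\to E$. The construction is natural in $S$, so a smooth path of tuples and admissible maps gives a path of bordisms. Where $f$ is a translation, $f^*M$ is just a translate of $M$ with its structure.

\subsection{The standard grid}
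Let $J_j=[j-\frac13,j+\frac13]$ and $J=(J_0\leq\dots\leq J_k)$.

\begin{defn}
A family is \emph{cylindrical} over an interval in the $i$th direction if neither the condition $(v,x,s)\in M$ nor the structure at this point depends on $x_i$, as long as $x_i$ stays in that interval and in the box. Let $C_{\vec k}\subset P_{\vec k}$ consist of the families which, in every direction, have the standard tuple $J$ and are cylindrical over each $J_j$.
\end{defn}

Over such an interval the tangent spaces do not depend on $x_i$ either, and so neither do the projections in Lemma \ref{lem pullback}. Therefore $f^*M$ is cylindrical over any interval which $f_i$ maps to a point, or into an interval over which $M$ is cylindrical.

An inert map $j\mapsto j+q$ acts on $C$ by restricting to the smaller box and translating by $-q$. In every direction we have
\begin{equation}\label{eq strict}
C_k\cong C_{k-1}\times_{C_0}C_1.
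\end{equation}
Indeed, the intervals $(-\frac13,k-\frac23)$ and $(k-\frac43,k+\frac13)$ form an open cover of $B(J)$ whose overlap is the interior of $J_{k-1}$, and submanifolds and their structures glue along it.

\subsection{The collapse map}
For a tuple $I$, let $t_j$ be the midpoint of $I_j$, so that $t_0\leq\dots\leq t_k$. Set
$$f_I(x)=t_0+\sum_{j=1}^k(t_j-t_{j-1})\,\sigma(x-j+1).$$
This map is constant with value $t_j$ on $J_j$. Between $J_{j-1}$ and $J_j$ it either has positive derivative or is constant. So its critical values are the $t_j$, and $f_I:B(J)\to B(I)$ is admissible. Applying it in every direction defines
$$r:P_{\vec k}\longrightarrow C_{\vec k},\qquad(M,\vec I)\longmapsto(f_{\vec I}^{\,*}M,\vec J).$$
For instance, if all $I_j$ coincide, then $r$ produces the cylinder on the slice of $M$ at their midpoint.

\begin{prop}\label{prop collapse}
The maps $r$ are homotopy equivalences and commute with inert maps.
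\end{prop}

\begin{proof}
On $(-\frac13,m+\frac13)$ we have $f_I(x+q)=f_{(I_q\leq\dots\leq I_{q+m})}(x)$, which gives the second claim. We show that the inclusion $\iota:C_{\vec k}\to P_{\vec k}$ is a homotopy inverse. All formulas are applied in all directions simultaneously.

The maps $(1-\tau)f_J+\tau\,\id$ are admissible and preserve each $J_j$. Pulling back along them is a homotopy from $r\iota$ to the identity of $C_{\vec k}$.

For $\iota r$, it suffices to connect $(J,f_I)$ to $(I,\id)$ through pairs consisting of a tuple and an admissible map to $B(I)$, by formulas which are smooth in $I$. Put
$$\varepsilon=\Big((2k+2)\sum_{j=0}^k\frac1{b_j-a_j}\Big)^{-1},\qquad\varphi=f_I+\varepsilon\,\id,\qquad\psi_\tau=(1-\tau)\,\id+\tau\varphi.$$
The maps $\varphi$ and $\psi_\tau$ are increasing diffeomorphisms of $\R$. Moreover $\varphi(J_j)=t_j+\varepsilon J_j$ lies in the interior of $I_j$, because $\varepsilon|x|<\frac12(b_j-a_j)$ for $|x|<k+1$. Now use the three paths
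\begin{align*}
&\big(J,\ f_I+\tau\varepsilon\,\id\big)&&\text{from }(J,f_I)\text{ to }(J,\varphi),\\
&\big(\psi_\tau(J),\ \varphi\circ\psi_\tau^{-1}\big)&&\text{from }(J,\varphi)\text{ to }(\varphi(J),\id),\\
&\big((1-\tau)\varphi(J)+\tau I,\ \id\big)&&\text{from }(\varphi(J),\id)\text{ to }(I,\id),
\end{align*}
where tuples are interpolated endpoint by endpoint. Apart from $f_I$ itself, every map which occurs has positive derivative and sends the $j$th interval into $I_j$. So all of them are admissible.
\end{proof}

\section{The \texorpdfstring{$d$}{d}-fold Segal space of bordisms}\label{sec main}

Fix a direction $i$. A path of cylinders sweeps out a bordism in this direction, and we transport a bordism along a path by attaching what the path sweeps out.

\begin{prop}\label{prop sharp}
The map $(\src,\tgt):C_1\to C_0\times C_0$ has a transport. Hence it becomes sharp after applying $\Sing$.
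\end{prop}

\begin{proof}
\step{The trace of a path.}
Let $\gamma\in C_0(S\times\R)$. The reparametrized path $u\mapsto\gamma_{\sigma(u)}$ is the product of the $x_i$-interval $(-\frac13,\frac13)$ with a manifold $N$, whose points have coordinates $(v,(x_h)_{h\neq i},s,u)$. Let $\tr\gamma$ be the part of $N$ where $u\in(-\frac13,\frac43)$, with the coordinate $u$ renamed $x_i$.

We check that $\tr\gamma\in C_1(S)$. It is closed, bounded and of the right dimension. For $j\leq i$, the conditions on the path in direction $j$ say that
$$\big((x_h)_{h\geq j,\,h\neq i},\ u,\ s\big)$$
is submersive on $N$ at the points with $x_j\in U(J)$. After renaming, this is condition (2) for $\tr\gamma$ in direction $j$. For $j=i$ it holds at all points, because there is only one interval in this direction. This gives both submersivity over $S$ and condition (2) for all $j\geq i$.

At a point $y$ of $\tr\gamma$, let $H$ be the kernel of $dx_i$ on $T_y$. The corresponding tangent space of the cylinder $\gamma_{\sigma(x_i)}$ is $H\oplus\R\partial_i$. The orthogonal projection $T_y\to H\oplus\R\partial_i$ is the identity on $H$ and preserves $dx_i$. So it is an isomorphism, and we use it to give $\tr\gamma$ a structure.

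In the $i$th direction, $\tr\gamma$ is the cylinder $\gamma_0$ over $J_0$ and the cylinder $\gamma_1$ over $J_1$. In the other directions it is cylindrical because $\gamma$ is. The trace of a constant path is a cylinder.

\step{The transport.}
Let $W\in C_1(S)$, and let $\gamma$ and $\delta$ be paths starting at its source and its target. Write $\bar\gamma_u=\gamma_{1-u}$. By \eqref{eq strict} we can glue
$$\widetilde W=\tr\bar\gamma\cup W\cup\tr\delta\in C_3(S).$$
Consider the reparametrizations of the $i$th coordinate
$$c_\tau(x)=x+1+\tau\,(2\sigma(x)-1),\qquad\tau\in[0,1].$$
They have positive derivative, and they translate $J_0$ by $1-\tau$ and $J_1$ by $1+\tau$. In particular $c_1$ is admissible, and
$$W*(\gamma,\delta)=c_1^*\widetilde W\in C_1(S)$$
has source $\gamma_1$ and target $\delta_1$.

If $\gamma$ and $\delta$ are constant, then $\widetilde W$ is $W$ with its two cylindrical ends prolonged. We may then regard it as a family with the two intervals $[-\frac13,\frac43]\leq[\frac53,\frac{10}3]$, over which it is cylindrical, and all $c_\tau$ are admissible. So $c_\tau^*\widetilde W$ is a homotopy over $C_0\times C_0$ from $W$ to $W*(\gamma,\delta)$.

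The last assertion follows from Proposition \ref{prop transport}.
\end{proof}

\begin{thm}\label{thm Segal}
$\PBord^V_{n,d}$ is a $d$-fold Segal space.
\end{thm}

\begin{proof}
\step{The Segal condition.}
By Proposition \ref{prop collapse}, the map $r$ is an objectwise weak equivalence from the square \eqref{eq Segal} for $\Sing P$ to the same square for $\Sing C$. The latter is a pullback by \eqref{eq strict}. Its right-hand map is the composite of the sharp map from Proposition \ref{prop sharp} and a projection. So it is a homotopy pullback.

\step{Essential constancy.}
Let $k_i=0$. Then condition (2) in direction $i$ holds at every point of $M$, and it implies condition (2) in all directions $j>i$, whatever the intervals there are. In these directions we may therefore move all left endpoints linearly to $a^j_0$ and all right endpoints linearly to $b^j_{k_j}$, without changing the box or $M$. This is a deformation retraction of $P_{\vec k}$ onto the degenerate copy of $P_{k_1,\dots,k_{i-1},0,\dots,0}$.
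\end{proof}

\section{The symmetric monoidal structure}\label{sec monoidal}

From now on $V=\R^\infty$, and $\Bord_n^{(\infty,d)}$ is the completion of $\Sing P$.

Let $P\lab m$ consist of the families equipped with a locally constant labelling $M\to\{1,\dots,m\}$, i.e.~a decomposition $M=M_1\amalg\dots\amalg M_m$. A map in $\Gamma$ acts by relabelling and discarding the components sent to $0$. Labels are inherited by pullbacks, traces and gluings, so Sections \ref{sec cyl} and \ref{sec main} apply to $P\lab m$ and its cylindrical version $C\lab m$. The collapse map $r$ commutes with the action of $\Gamma$.

\begin{prop}\label{prop monoidal}
The functor $\lab m\mapsto\Sing P\lab m$ is a symmetric monoidal $d$-fold Segal space. Its completion makes $\Bord_n^{(\infty,d)}$ a symmetric monoidal $(\infty,d)$-category.
\end{prop}

\begin{proof}
By Theorem \ref{thm Segal} and Proposition \ref{prop collapse}, it suffices to show that $C\lab m_{\vec k}\to(C_{\vec k})^m$ is a homotopy equivalence. As the grid is fixed, this is the inclusion of the pairwise disjoint tuples $(M_1,\dots,M_m)$ into all tuples. For $m=0$ both sides are a point.

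Let $\theta:\R^\infty\to\R^\infty$ be the shift $e_j\mapsto e_{j+1}$. Move $M_\beta$ and its structure in the $V$-direction through the injective affine maps
$$v\mapsto(1-\tau)v+\tau\theta v,\qquad\text{and then}\qquad v\mapsto\theta v+\tau\beta e_1.$$
This does not affect the conditions of Definition \ref{def P} or cylindricity. Disjoint tuples remain disjoint throughout, and at the end every tuple is disjoint. So the inclusion is a homotopy equivalence. The claim about the completion follows from Section \ref{sec Segal}.
\end{proof}

\section{The homotopy category and \texorpdfstring{$n\Cob$}{nCob}}\label{sec hocat}

Let $d=1$ and $n\geq1$, without tangential structure. The objects of $n\Cob$ are closed $(n-1)$-manifolds, and its morphisms are bordisms up to diffeomorphism relative to the boundary. Composition is gluing and the monoidal structure is disjoint union.

A point of $C_0$ is the cylinder on a closed $(n-1)$-manifold $Y\subset\R^\infty$, with which we identify it. Let $C_1(Y,Y')$ be the fiber of $(\src,\tgt)$ over $(Y,Y')$. For a point $W$ of this fiber, the part $W_{[0,1]}$ over $[0,1]$ is a bordism from $Y$ to $Y'$.

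\begin{lemma}\label{lem pi0}
The assignment $W\mapsto W_{[0,1]}$ induces a bijection $\pi_0\Sing C_1(Y,Y')\to n\Cob(Y,Y')$.
\end{lemma}

\begin{proof}
A path in $C_1(Y,Y')$ gives a proper submersion over $\R$ which is a product near the boundary. So the map is well defined by Ehresmann's theorem.

Let $\Sigma$ be a bordism with disjoint closed collars $Y\times[0,\frac13]$ and $Y'\times[\frac23,1]$. Call a smooth map $(g,h):\Sigma\to\R^\infty\times[0,1]$ \emph{collared} if it is the tautological inclusion on the collars and $\frac13<h<\frac23$ elsewhere. Collared maps form a convex set. It is nonempty: extend the collars slightly and interpolate to the constant map $(0,\frac12)$ with a cutoff function. The image of a collared embedding, prolonged by cylinders, is a point of $C_1(Y,Y')$.

Let $(g,h)$ be collared, and let $e$ be an embedding of $\Sigma$ into a subspace of $\R^\infty$ orthogonal to the image of $g$. Then for every $\lambda>0$ the map
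$$\big(g+\lambda\,\sigma'(h)\,e,\ h\big)$$
is a collared embedding. Indeed, on the collars it is the inclusion, and away from them $\sigma'(h)>0$, so that $e$ can be smoothly recovered from it. This proves surjectivity.

Suppose that two points of $C_1(Y,Y')$ give diffeomorphic bordisms. By the uniqueness of collars \cite[Chapter 8]{Hirsch}, we may take the diffeomorphism to match their collars. So the two points come from collared embeddings $(g_0,h_0)$ and $(g_1,h_1)$ of the same $\Sigma$. Let $(g_\tau,h_\tau)$ be the linear interpolation, and choose $e$ orthogonal to the images of $g_0$ and $g_1$. Then $(g_\tau+\tau(1-\tau)\sigma'(h_\tau)e,\,h_\tau)$ is a path of collared embeddings between them. This proves injectivity.
\end{proof}

\begin{prop}\label{prop hocat}
There is a symmetric monoidal equivalence $h_1(\Bord_n^{(\infty,1)})\simeq n\Cob$.
\end{prop}

\begin{proof}
By Section \ref{sec Segal} we may work with $h_1(\Sing P)$.

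\step{Objects and morphisms.}
Send an object $x$ to the manifold $F(x)=r(x)$. By Whitney's theorem, every closed $(n-1)$-manifold is obtained up to diffeomorphism. By Proposition \ref{prop collapse}, the map $r$ identifies the homotopy fibers of $(\src,\tgt)$ for $\Sing P$ with those for $\Sing C$. The latter are the strict fibers by Proposition \ref{prop sharp}. Together with Lemma \ref{lem pi0} we get bijections
$$F:\ h_1(\Sing P)(x,y)\ \cong\ \pi_0\Sing C_1(rx,ry)\ \cong\ n\Cob(rx,ry).$$
They preserve identities, since $r$ sends a degenerate element of $P_1$ to a cylinder.

\step{Composition.}
Let $c(x)=x+\sigma(x)$, which is admissible and defines a map $c^*:C_2\to C_1$. We claim that $r\circ d_1$ and $c^*\circ r$ are homotopic over $C_0\times C_0$ as maps $P_2\to C_1$. They are the pullbacks along
$$f_{(I_0\leq I_2)}\qquad\text{and}\qquad f_{(I_0\leq I_1\leq I_2)}\circ c.$$
Both maps are admissible, and both equal $t_0$ on $J_0$ and $t_2$ on $J_1$. If $t_0=t_2$ they are equal. Otherwise the first has positive derivative between $J_0$ and $J_1$. In either case their convex combinations are admissible, which proves the claim.

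Consequently, on homotopy fibers $r$ identifies $d_1$ with $c^*$. So if two composable morphisms correspond to $W\in C_1(Y,Y')$ and $W'\in C_1(Y',Y'')$, their composite corresponds to $c^*(W\cup W')$. Since $c$ restricts to a diffeomorphism $[0,1]\to[0,2]$, this represents the glued bordism. Thus $F$ is a functor, and hence an equivalence.

\step{The monoidal structure.}
Let $n\Cob\lab m$ be the category of manifolds and bordisms whose components are labelled by $\{1,\dots,m\}$. The same argument gives equivalences $h_1(\Sing P\lab m)\to n\Cob\lab m$, and by construction they commute with relabelling. They therefore form an equivalence of $\Gamma$-categories, and $F$ is an equivalence for the associated symmetric monoidal structures. An inverse of $n\Cob\lab m\to(n\Cob)^m$ is given by labelled disjoint union. So the structure associated with $n\Cob\lab-$ is disjoint union, with its canonical associativity, unit and symmetry isomorphisms.
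\end{proof}

Theorem \ref{thm Segal} and Propositions \ref{prop monoidal} and \ref{prop hocat} together prove the Theorem of the Introduction.

\begin{thebibliography}{GMTW09}

\bibitem[CS19]{CS} D.~Calaque and C.~Scheimbauer, \emph{A note on the $(\infty,n)$-category of cobordisms}, Algebr. Geom. Topol. 19 (2019), 533--655; arXiv:1509.08906.

\bibitem[CW14]{CW} J.~D.~Christensen and E.~Wu, \emph{The homotopy theory of diffeological spaces}, New York J. Math. 20 (2014), 1269--1303.

\bibitem[Dol63]{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

\bibitem[FdA26]{FdA} D.~Freire de Andrade, \emph{An $(\infty,1)$-category of conically smooth stratified bordisms}, PhD thesis, Universidade de Lisboa, 2026; arXiv:2611.19459.

\bibitem[GMTW09]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009), 195--239.

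\bibitem[GP26]{GP} D.~Grady and D.~Pavlov, \emph{Higher categories of bordisms with geometric structures}, arXiv:2605.03453.

\bibitem[GRW10]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli spaces of manifolds}, Geom. Topol. 14 (2010), 1243--1302.

\bibitem[Hau18]{Haugseng} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018), 1427--1488.

\bibitem[Hir76]{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[Lur09]{Lurie} J.~Lurie, \emph{On the classification of topological field theories}, Current developments in mathematics 2008, Int. Press, 2009, 129--280.

\bibitem[Rez98]{RezkSharp} C.~Rezk, \emph{Fibrations and homotopy colimits of simplicial sheaves}, arXiv:math/9811038.

\bibitem[Rez01]{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

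\bibitem[Seg74]{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[SP17]{SP} C.~Schommer-Pries, \emph{Invertible topological field theories}, arXiv:1712.08029.

\bibitem[Wal85]{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Mathematics 1126, Springer, 1985, 318--419.

\bibitem[Ye26]{Ye} F.~Ye, \emph{An infinity-categorical TQFT from instantons}, arXiv:2606.29902.

\end{thebibliography}

\end{document}
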